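\documentclass{llncs}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\Sph{\mathbb{S}}
\def\Ev{\mathcal{S}}
\def\UG{\mathrm{U}}
\def\SU{\mathrm{SU}}
\def\Prob{\mathbf{P}}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\ee{\mathrm{e}}
\def\tr{\operatorname{tr}}
\newcommand{\inner}[2]{\left\langle#1\mid#2\right\rangle}
\begin{document}
\title{Optimal Permutation Models\\ of Arbitrary Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kornyak showed that quantum dynamics with a finite group of evolution operators is a part of a permutation dynamics. We remove the finiteness assumption and determine how many permuted entities are then needed. To reproduce all unitary operators in dimension $K$ with error $\eps<\sqrt2$, the number $\left(\eps^2-\eps^4/4\right)^{-K}$ is necessary and sufficient, up to a factor polynomial in $K$ and $1/\eps$. For a fixed compact group the least number has exact order $\eps^{-D}$, where $D$ is determined by dimensions of orbits; finite groups form the case $D=0$. A finite universal set of algebraic gates requires the same order as the whole unitary group. Our models have natural population numbers and rational Born probabilities. We also characterize the finite groups for which this rationality is compatible with zero error.
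\end{abstract}

\section{Introduction}
A reversible classical system with finitely many states evolves by permutations. Kornyak \cite{K11} observed that such systems contain quantum ones: each unitary representation of a \emph{finite} group is an invariant part of a permutation representation. He proposed to regard quantum amplitudes as projections of vectors of natural ``population numbers'', and to require rational Born probabilities. However, the Hadamard and $\pi/8$ gates on a single qubit already generate an infinite group. Nor do finite subgroups approximate the unitary group $\UG(K)$, $K\ge2$, arbitrarily well \cite{Turing}.

Several approaches to general evolutions are known.
\begin{itemize}
\item Kornyak's later papers support the passage to finite groups by residual finiteness \cite{K18}, or work with the Weyl--Heisenberg and Clifford groups \cite{K24}.
\item Banks \cite{Banks} asked for the smallest finite group that approximates any unitary evolution, and argued that permutations of $K+1$ things probably suffice for realistic Hamiltonians. 't~Hooft \cite{tHooft} approximates a given Hamiltonian by a deterministic model with fast variables. Montina \cite{Montina} bounds from below the number of continuous hidden variables.
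\item Free groups have property FD \cite{LS}: their unitary representations are limits of representations with finite images. This gives approximate permutation models of finite sets of gates, but not their least size.
\item Measure preserving maps are approximated by permutations through matchings of cells \cite{Lax}. Bruzzese \cite{Bruzzese} uses this method for finite reversible models of quantum control. Barvinok \cite{Barvinok} rounds an orthogonal matrix to a permutation of the same size, which depends on the vector it is applied to.
\end{itemize}

We keep the linear embedding of \cite{K11}, but allow its image to be invariant only up to an error $\eps$. One embedding must serve all states and all operators of a given set $\Ev\subseteq\UG(K)$. Let $N(\Ev,\eps)$ be the least number of permuted entities. Our main result (Theorem~\ref{th:main}) is
\[
\frac{2}{\ee}\,s^{-(2K-1)}\le N(\UG(K),\eps)\le CK^{12}s^{-(2K+6)},\qquad s=\eps\sqrt{1-\eps^2/4},
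\]
for $K\ge2$ and $0<\eps<\sqrt2$, with an absolute constant $C$. It gives the exact exponential growth rate in $K$ at each of these accuracies. Theorem~\ref{th:compact} gives the exact order in $\eps$ for every compact group, and contains the embedding theorem of \cite{K11} as a special case. Theorem~\ref{th:gates} extends the lower bound in $\eps$ to sets of gates. To our knowledge, matching upper and lower bounds were not previously known in any of these settings.

\section{Basic Structures}
We write $\inner{x}{y}=x^*y$ for the inner product in $\C^K$, $x\cdot y$ for its real part, and $|x|$ for the length. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. Hermitian matrices are ordered as quadratic forms, and $u_+=\max(u,0)$. The matrix $P$ of a permutation $p$ acts by $Pe_i=e_{p(i)}$. The notation $f\asymp g$ means that $f/g$ stays between two positive constants for $0<\eps\le1$.

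\begin{definition}
A \emph{model} of $\Ev\subseteq\UG(K)$ on $N$ entities with \emph{error} $\eps$ consists of an isometry $V:\C^K\to\C^N$ and permutation matrices $P_U$ such that
\begin{equation}\label{model}
\|P_UV-VU\|\le\eps\qquad\text{for all }U\in\Ev.
\end{equation}
The least possible $N$ is denoted by $N(\Ev,\eps)$. A model with $\eps=0$ is \emph{exact}.
\end{definition}

The embeddings of \cite{K11} are exact models. In general $U\mapsto P_U$ need not be a homomorphism. Still, any sequence of evolutions from $\Ev$ is followed step by step, since a telescoping sum gives
\begin{equation}\label{steps}
\|P_{U_T}\cdots P_{U_1}V-VU_T\cdots U_1\|\le T\eps .
\end{equation}

Attach the vector $v_i=V^*e_i\in\C^K$ to the $i$th entity. The map $V$ is an isometry precisely when $\sum_iv_iv_i^*=I$, and then $\sum_i|v_i|^2=K$. The matrix $UV^*-V^*P$ has columns $Uv_i-v_{p(i)}$ and the same norm as $PV-VU$. Hence
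\begin{equation}\label{errmat}
\|PV-VU\|^2=\|E(U,p)\|,\quad E(U,p)=\sum_i\left(Uv_i-v_{p(i)}\right)\left(Uv_i-v_{p(i)}\right)^*.
\end{equation}
We call $E(U,p)$ the \emph{error matrix}. It always satisfies $0\le E(U,p)\le4I$. Taking its trace, we see that \eqref{model} implies
\begin{equation}\label{trace}
\sum_i|Uv_i-v_{p(i)}|^2\le K\eps^2 .
\end{equation}

\section{Population Numbers and Rational Probabilities}
Following \cite{K11}, a vector $n\in\N^N$ of population numbers represents the quantum state $V^*n$. The Born probability of two nonzero states is
\[
\Prob(\phi,\psi)=\frac{|\inner{\phi}{\psi}|^2}{|\phi|^2|\psi|^2}.
\]
Call a model \emph{rational} if $\Prob(V^*m,V^*n)\in\Q$ for all $m,n\in\N^N$ for which it is defined. When some error is allowed, rationality costs at most a factor of four.

\begin{proposition}\label{pr:nat}
Suppose $\Ev$ has a model on $N$ entities with error $\eps_0<\eps$. Then it has a rational model on $4N$ entities with error $\eps$ and the following property. Each nonzero $\psi\in\Q(\ii)^K$ is a positive multiple of $V^*n_\psi$ for a natural vector $n_\psi$, and
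\[
\left|\Prob(V^*n_\phi,\,V^*P_{U_T}\cdots P_{U_1}n_\psi)-\Prob(\phi,\,U_T\cdots U_1\psi)\right|\le T\eps
\]
whenever $U_1,\dots,U_T\in\Ev$ and $T\eps<1$.
\end{proposition}
\begin{proof}
By the Cayley transform, unitary matrices over $\Q(\ii)$ are dense in $\UG(N)$. So the given isometry is within $(\eps-\eps_0)/2$ of an isometry $V_0$ over $\Q(\ii)$, which has error $\eps$. Let $V$ be the column of four blocks $\frac12\ii^kV_0$, $k=0,1,2,3$, and let each permutation act in the same way on all four blocks. The error is unchanged. The model is rational because $V$ has entries in $\Q(\ii)$.

Let $\mathbf1$ be the vector of ones, and let $P$ be any product of the matrices $P_U$, possibly empty. Since $\sum_k\ii^k=\sum_k\ii^{2k}=0$, we have $V^*\mathbf1=0$ and $V^*P\overline V=0$. Choose positive integers $a,c$ for which
\[
n_\psi=a\left(V\psi+\overline{V\psi}\right)+c\mathbf1
\]
is natural. Then $V^*Pn_\psi=aV^*PV\psi$, and in particular $V^*n_\psi=a\psi$. By \eqref{steps}, for $P=P_{U_T}\cdots P_{U_1}$ the vector $V^*PV\psi$ is within $T\eps|\psi|$ of $U_T\cdots U_1\psi$. So it is nonzero, and the sine of the angle between the two complex lines is at most $T\eps$. This sine is the norm of the difference of the projectors onto the lines, which bounds the difference of the probabilities. \qed
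\end{proof}

For exact models, rationality is an arithmetic restriction.

\begin{proposition}\label{pr:exact}
Let $K\ge2$. A model is rational if and only if all entries of $\Pi=VV^*$ lie in one imaginary quadratic field. A finite group $G\le\UG(K)$ has an exact rational model if and only if its representation in $\C^K$ can be realized over such a field.
\end{proposition}
\begin{proof}
Put $b(m,n)=m^{\mathrm T}\Pi n$. The probability is $F/H$, where $F=b(m,n)b(n,m)$ and $H=b(m,m)b(n,n)$. At natural points $F$ and $H$ are real. The real elements of an imaginary quadratic field are rational, so the condition on $\Pi$ is sufficient.

Conversely, suppose the model is rational. Let a field automorphism $\alpha$ of $\C$ act on coefficients of polynomials. The equality $FH^\alpha=F^\alpha H$ holds at all natural points, both sides being zero when $H=0$. So it holds identically. The bilinear form $b^\alpha(m,n)$ has rank $K\ge2$ and is therefore an irreducible polynomial. It does not divide the nonzero polynomial $H^\alpha$, each of whose irreducible factors involves only $m$ or only $n$. Hence it divides $F$, and $\Pi^\alpha$ is proportional to $\Pi$ or $\Pi^{\mathrm T}$. All three matrices have trace $K$, so $\Pi^\alpha\in\{\Pi,\Pi^{\mathrm T}\}$.

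Thus every $\alpha$ fixes $\Pi+\Pi^{\mathrm T}=2\operatorname{Re}\Pi$, and changes $\Pi-\Pi^{\mathrm T}=2\ii\operatorname{Im}\Pi$ at most by an overall sign. Only rational numbers are fixed by all automorphisms of $\C$. So $\operatorname{Re}\Pi$ is rational, as is the product of any two entries of $\operatorname{Im}\Pi$. Consequently $\operatorname{Im}\Pi$ is $\sqrt q$ times a rational matrix for some positive integer $q$, and $\Pi$ has entries in $\Q(\sqrt{-q})$.

In an exact rational model of $G$, the range of $\Pi$ has a basis over this field. The restrictions of the $P_U$ to that range realize $G$ over the field. Conversely, a representation over $\Q(\sqrt{-q})$ embeds, over that field, into a sum of regular representations. The field is closed under complex conjugation, so it contains the entries of the orthogonal projector onto the image. Equivalent unitary representations are unitarily equivalent, which supplies $V$. \qed
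\end{proof}

\section{Embedding the Unitary Group into Permutations}
\begin{theorem}\label{th:main}
Let $K\ge2$, $0<\eps<\sqrt2$ and $s=\eps\sqrt{1-\eps^2/4}$. If $\SU(K)\subseteq\Ev\subseteq\UG(K)$, then
\[
\frac2\ee\,s^{-(2K-1)}\le N(\Ev,\eps)\le CK^{12}s^{-(2K+6)},
\]
where $C$ is an absolute constant. The upper bound is met by rational models with the property stated in Proposition~\ref{pr:nat}. In particular,
\[
\lim_{K\to\infty}N(\UG(K),\eps)^{1/K}=\frac1{\eps^2-\eps^4/4}.
\]
\end{theorem}

Write $\eps=2\sin(\theta/2)$ with $0<\theta<\pi/2$, so that $s=\sin\theta$ and $\eps^2=2-2\cos\theta$. Let $\Sph$ be the unit sphere of $\C^K$, $d=2K-1$ its dimension, and $\sigma$ its uniform probability measure. The rate in the theorem is the classical rate for covering $\Sph$ by caps of angle $\theta$, which is attained by random points \cite{Wyner}. We also use random points. In addition to covering, they must admit a \emph{bijective} matching for \emph{every} $U$, with the error spread evenly over all directions.

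We need the standard bounds for a cap of angle $0<\beta\le\pi/2$:
\begin{equation}\label{cap}
\frac{\sin^d\beta}{2\sqrt{\pi K}}\le\sigma\{x:x\cdot y\ge\cos\beta\}\le\frac{\sin^d\beta}{2}.
\end{equation}
For the first, project the cap onto a $d$-dimensional ball of radius $\sin\beta$. The volume of the unit $d$-ball divided by the area of $\Sph$ is $\Gamma(K)/(2\sqrt\pi\,\Gamma(K+\frac12))$, which is at least $1/(2\sqrt{\pi K})$. For the second, the measure of the cap divided by $\sin^d\beta$ is proportional to $\int_0^1w^{d-1}(1-w^2\sin^2\beta)^{-1/2}dw$. This ratio increases with $\beta$ and equals $1/2$ at $\beta=\pi/2$.

\paragraph{Proof of the lower bound.}
Take any model and write $v_i=r_ix_i$ with $r_i\ge0$ and $x_i\in\Sph$. Define $Y\ge0$ on $\Sph$ by $Y(y)^2=1-\max_j(x_j\cdot y)_+^2$. By \eqref{trace} and the Cauchy inequality, for every $U\in\SU(K)$,
\[
K\cos\theta\le\sum_ir_{p(i)}r_i\,(x_{p(i)}\cdot Ux_i)\le\sqrt K\Bigl(\sum_ir_i^2\left(1-Y(Ux_i)^2\right)\Bigr)^{1/2}.
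\]
Thus $\sum_ir_i^2Y(Ux_i)^2\le Ks^2$. The group $\SU(K)$ is transitive on $\Sph$, so averaging over it gives $\int Y^2d\sigma\le s^2$.

Put $u_0=(2/N)^{1/d}$, which is at most $1$ since $N\ge K\ge2$. By \eqref{cap}, $\sigma\{Y\le u\}\le Nu^d/2=(u/u_0)^d$ for $0\le u<1$. Therefore
\[
s^2\ge\int_0^{u_0}2u\left(1-(u/u_0)^d\right)du=\frac{d}{d+2}\,u_0^2 .
\]
It follows that $N\ge2(1+2/d)^{-d/2}s^{-d}\ge(2/\ee)s^{-d}$. \qed

\paragraph{Proof of the upper bound.}
Put
\[
h=\frac{s^2}{8K},\qquad\eta=\frac{h}{8\sqrt K},\qquad B=80K^{3/2}s^{-d}.
\]
All constants implied by $O(\cdot)$ in this proof are absolute.

\emph{Step 1: an invariant kernel.} For $x,y\in\Sph$ let
\[
k(x,y)=Z^{-1}(x\cdot y-\cos\theta-h)_+,
\]
where $Z$ is fixed by $\int k(x,y)\,d\sigma(x)=1$. Define an acute angle $\beta$ by $\sin\beta=(1-\frac1{2K})s$. Then $\cos\beta-\cos\theta\ge(s^2-\sin^2\beta)/2\ge2h$ and $\sin^d\beta\ge s^d/\ee$. By \eqref{cap},
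\[
Z\ge\frac{hs^d}{2\ee\sqrt{\pi K}}\ge\frac{s^2}{B}.
\]
Since $1-\cos\theta\le s^2$, we get $0\le k\le B$. Also, $k$ is $(B/s^2)$-Lipschitz in $y$. By rotational symmetry about $y$,
\[
\int k(x,y)\,x\,d\sigma(x)=\rho y,\qquad\text{where }\cos\theta+h\le\rho\le1.
\]

\emph{Step 2: choice of the entities.} We find points $x_1,\dots,x_L\in\Sph$ such that, for all $y\in\Sph$,
\begin{equation}\label{sample}
\Bigl|\frac1L\sum_jk(x_j,y)-1\Bigr|\le\eta,\qquad\Bigl|\frac1L\sum_jk(x_j,y)\,x_j-\rho y\Bigr|\le\eta .
\end{equation}
Draw the points independently from $\sigma$. For fixed $y,w\in\Sph$, the random variables $k(x,y)$ and $k(x,y)(x\cdot w)$ are bounded by $B$ in absolute value and have second moments at most $B$. By Bernstein's inequality, each sample mean deviates from its expectation by more than $\eta/2$ with probability at most $2\exp(-L\eta^2/(12B))$.

Take a $\delta$-net in $\Sph$ with $\delta=\eta s^2/(8B)$ and at most $(3/\delta)^{2K}$ points. Replacing $y$ and $w$ by nearest points of the net changes either deviation by at most $4B\delta/s^2=\eta/2$. So \eqref{sample} holds with positive probability as soon as
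\[
4(3/\delta)^{4K}\exp(-L\eta^2/(12B))<1.
\]
Since $\log(3/\delta)=O(K\log(2/s))$, a sample of size $O(B\eta^{-2}K^2\log(2/s))$ suffices.

Now replace the list of points by its images under all $K^2$ Weyl (shift and clock) operators $W$, keeping repetitions. We again write $x_1,\dots,x_L$ for the result. Conditions \eqref{sample} persist, because $k$ is invariant and they hold for all $y$. The identity $K^{-2}\sum_WWxx^*W^*=I/K$, $x\in\Sph$, shows that the vectors $v_j=\sqrt{K/L}\,x_j$ satisfy $\sum_jv_jv_j^*=I$. Their number is
\begin{equation}\label{size}
L=O\bigl(K^{17/2}s^{-d-4}\log(2/s)\bigr).
\end{equation}

\emph{Step 3: a doubly stochastic matrix for each $U$.} Fix $U\in\UG(K)$ and put
\[
A'_{ij}=\frac{k(x_j,Ux_i)}{(1+\eta)L}=\frac{k(x_i,U^*x_j)}{(1+\eta)L}.
\]
By \eqref{sample}, the row and column sums of $A'$ are $1-a_i$ and $1-b_j$ with $0\le a_i,b_j\le2\eta$. Clearly $\sum_ia_i=\sum_jb_j$. The matrix $A_{ij}=A'_{ij}+a_ib_j/\sum_la_l$ is doubly stochastic; we take $A=A'$ if the denominator is zero. By \eqref{sample} again,
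\[
\sum_jA_{ij}x_j=\rho Ux_i+z_i,\qquad|z_i|\le4\eta,
\]
where $A'$ and the added term each contribute at most $2\eta$ to $|z_i|$.

For a unit vector $\psi$, the Cauchy inequality gives $L^{-1}\sum_i|\inner{Ux_i}{\psi}|\le K^{-1/2}$. Expanding the squares, we obtain
\begin{align}
\sum_{i,j}A_{ij}|\inner{\psi}{Uv_i-v_j}|^2
&=2-2\rho-\frac{2K}{L}\operatorname{Re}\sum_i\inner{Ux_i}{\psi}\inner{\psi}{z_i}\nonumber\\
&\le2-2\rho+8\eta\sqrt K\le\eps^2-h.\label{mean}
\end{align}

\emph{Step 4: a permutation for each $U$.} By Birkhoff's theorem, $A$ is a convex combination of permutation matrices. So \eqref{mean} says that a convex combination of the error matrices $E(U,p)$ is at most $(\eps^2-h)I$. Hermitian $K\times K$ matrices form a real space of dimension $K^2$. By Carath\'eodory's theorem, $K^2+1$ terms are enough:
\[
\sum_{l=0}^{K^2}w_lE(U,p_l)\le(\eps^2-h)I,\qquad w_l\ge0,\quad\sum_lw_l=1.
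\]

Take $M=\lceil8(K^2+1)/h\rceil$ copies of the list $v_1/\sqrt M,\dots,v_L/\sqrt M$. Together they define an isometry, which does not depend on $U$. Let $P_U$ act as $p_l$ on $\lfloor Mw_l\rfloor$ of the copies, for each $l$, and as the identity on the remaining copies. Fewer than $K^2+1$ copies remain. The error matrix of $P_U$ is the mean of the $M$ error matrices, so it is at most
\[
\Bigl(\eps^2-h+\frac{4(K^2+1)}{M}\Bigr)I\le\Bigl(\eps^2-\frac h2\Bigr)I .
\]
Proposition~\ref{pr:nat} now gives a rational model with error $\eps$ on $4ML$ entities. Since $M=O(K^3s^{-2})$, estimate \eqref{size} yields $4ML=O(K^{12}s^{-d-7})$. \qed

\begin{remark}\label{re:phase}
One might require \eqref{model} only up to a global phase depending on $U$. Every element of $\SU(K)$ is a commutator in $\SU(K)$: in its eigenbasis, take a suitable diagonal matrix and the cyclic shift, both scaled to determinant one. Phases cancel in commutators. So a model of $\SU(K)$ in the weaker sense gives a model in our sense, on the same entities, with error $4\eps$.
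\end{remark}

\section{Compact Symmetry Groups}
Let $G$ be a closed subgroup of $\UG(K)$. Its orbits in $\C^K$ are compact manifolds. Define $D(G)$ as the least integer $D\ge0$ such that the vectors whose orbits have real dimension at most $D$ span $\C^K$. Thus $D(G)=0$ exactly when $G$ is finite, and $D(\SU(K))=D(\UG(K))=2K-1$ for $K\ge2$.

\begin{theorem}\label{th:compact}
For every closed subgroup $G\le\UG(K)$,
\[
N(G,\eps)\asymp\eps^{-D(G)},
\]
with constants depending on $G$. The same order is attained by rational models. If $D(G)=0$, then $G$ has an exact model.
\end{theorem}

The upper bound combines the matching method of Lax \cite{Lax} with partitions into small cells of equal measure. We include the spanning tree construction of such partitions, which follows \cite{GL}.

\begin{lemma}\label{le:cells}
Let $X$ be a compact connected metric space with a nonatomic Borel probability measure. Let $n$ be a positive integer such that all open balls of radius $\delta/2$ have measure at least $1/n$. Then $X$ splits into $n$ sets of measure $1/n$, each contained in a ball of radius $3\delta$.
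\end{lemma}
\begin{proof}
Take a maximal set of centers at mutual distances at least $\delta$. Assign each point of $X$ to a nearest center, breaking ties by a fixed order. Each resulting region has measure at least $1/n$ and lies within $\delta$ of its center. Join centers at distance at most $2\delta$. This graph is connected because $X$ is, so it has a rooted spanning tree.

Proceed from the leaves to the root. At each center, unite its region with the remainders received from its children. Cut the union into sets of measure $1/n$ and a remainder of smaller measure, choosing the remainder inside the center's own region. Pass the remainder to the parent. At the root the available measure is a multiple of $1/n$, so no remainder is needed. Every set formed at a center lies within $3\delta$ of it. \qed
\end{proof}

\paragraph{Proof of the upper bound.}
Write $D=D(G)$ and split $\C^K$ into orthogonal irreducible subspaces. Projection onto such a subspace does not increase the dimension of an orbit. So each of them contains a unit vector with orbit of dimension at most $D$. The error of a direct sum of models is the largest of their errors. Hence we may assume that $G$ is irreducible, with an orbit $O$ of unit vectors of dimension $D'\le D$.

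Let $\mu$ be the invariant probability measure on $O$. Schur's lemma gives $\int xx^*d\mu=I/K$. If $D'=0$, then $G$ permutes the vectors $\sqrt{K/|O|}\,x$, $x\in O$, and they form an exact model. This is the case treated in \cite{K11}.

If $D'>0$, put $\delta=\eps/(20K)$ and apply Lemma~\ref{le:cells} to each of the finitely many congruent components of $O$. We obtain $N\le C_O\delta^{-D'}$ cells $C_i$ of equal measure, each within $3\delta$ of a point $x_i\in O$. For $U\in G$ the matrix $N\mu(UC_i\cap C_j)$ is doubly stochastic. So there is a permutation $p$ such that $UC_i$ meets $C_{p(i)}$ for all $i$, and then $|Ux_i-x_{p(i)}|\le6\delta$.

Define $V_0$ by $V_0^*e_i=\sqrt{K/N}\,x_i$, and put $F=V_0^*V_0$. Then
\[
\|PV_0-V_0U\|\le6\sqrt K\delta,\qquad
\|F-I\|\le K\sum_i\int_{C_i}\|x_ix_i^*-xx^*\|\,d\mu\le6K\delta<1.
\]
The isometry $V=V_0F^{-1/2}$ satisfies $\|V-V_0\|=\|I-F^{1/2}\|\le6K\delta$. Its error is therefore at most $18K\delta<\eps$, and Proposition~\ref{pr:nat} applies. \qed

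\paragraph{Proof of the lower bound.}
Let $D\ge1$. The vectors with orbits of dimension less than $D$ span a proper invariant subspace. Restricting $V$ to its orthogonal complement, we may assume that every nonzero vector has an orbit of dimension at least $D$. Let $\lambda$ be the Haar probability measure on $G$. We claim that
\begin{equation}\label{ball}
\lambda\{U:|Ux-y|\le r\}\le C_1r^D\qquad(|x|=1,\ y\in\C^K,\ r>0),
\end{equation}
with $C_1$ depending only on $G$.

For a unit vector $x_0$, choose $\xi_1,\dots,\xi_D$ in the Lie algebra of $G$ so that the vectors $\xi_jx_0$ are independent over $\R$. Put $g(t)=\exp\sum_jt_j\xi_j$. By continuity of the derivative, there are $a,b>0$ such that $|g(t)x-g(t')x|\ge b|t-t'|$ for all $t,t'\in[-a,a]^D$ and all $x$ near $x_0$. By compactness of the sphere, the same $a,b$ can be used for all $x$. So for $r\le1$ the orbit of any unit vector $x$ contains at least $cr^{-D}$ points $y_l$ at mutual distances greater than $4r$, where $c>0$ depends only on $G$.

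If the set in \eqref{ball} contains some $U_0$, it lies in $\{U:|Ux-U_0x|\le2r\}$. The sets $\{U:|Ux-y_l|\le2r\}$ are disjoint left translates of the latter set. This proves \eqref{ball} with $C_1=\max(1,1/c)$.

Take $r=(2C_1N)^{-1/D}$. For each $v_i\ne0$, inequality \eqref{ball} shows that $\min_j|Uv_i-v_j|>r|v_i|$ on a set of measure at least $1/2$. By \eqref{trace},
\[
K\eps^2\ge\sum_i\int\min_j|Uv_i-v_j|^2\,d\lambda(U)\ge\frac{Kr^2}{2}.
\]
Hence $N\ge(2C_1)^{-1}(\sqrt2\,\eps)^{-D}$. \qed

\section{Sets of Quantum Gates}
The preceding lower bounds use averages over a whole group. They do not pass directly to a set of generators, because the error \eqref{steps} grows with the length of a word. We avoid long words by using a spectral gap.

A probability measure $\nu$ on $\SU(K)$ has \emph{gap} $\gamma>0$ if, for every continuous finite-dimensional unitary representation $R$ and every vector $a$ in its space,
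\begin{equation}\label{gap}
\int|R(U)a-a|^2\,d\nu(U)\ge2\gamma\,|a-a_0|^2 ,
\end{equation}
where $a_0$ is the orthogonal projection of $a$ onto the invariant vectors. This holds whenever $\int R\,d\nu$ has norm at most $1-\gamma$ on the complement of those vectors.

\begin{theorem}\label{th:gates}
Let $K\ge2$, and let $\Ev\subseteq\SU(K)$ carry a probability measure with gap $\gamma$. For $\eps>0$ and $t=\lfloor\gamma/(4\eps^2)\rfloor$,
\[
N(\Ev,\eps)\ge\frac14\prod_{j=0}^{t-1}\frac{2K+2j}{2j+1}\ge\frac14\binom{K+t-1}{t}.
\]
\end{theorem}
\begin{proof}
The second inequality holds factor by factor. For the first we may assume $t\ge1$. Regard $\C^K$ as $\R^{2K}$, and let $R(U)=U^{\otimes2t}$ act on the real tensor power $\mathcal H=(\R^{2K})^{\otimes2t}$. Put $\Phi(rx)=rx^{\otimes2t}$ for $r\ge0$, $x\in\Sph$. If $v=rx$, $v'=r'x'$ and $u=x\cdot x'$, then $1-u^{2t}\le2t(1-u)$ by convexity. Hence
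\begin{equation}\label{lip}
|\Phi(v)-\Phi(v')|^2=(r-r')^2+2rr'(1-u^{2t})\le2t|v-v'|^2.
\end{equation}

Given a model, define $X:\R^N\to\mathcal H$ by $Xe_i=\Phi(v_i)/\sqrt K$, and put $A=(XX^{\mathrm T})^{1/2}$. Then $\|A\|_2=1$ and $A$ has rank at most $N$, so $\tr A\le\sqrt N$. By \eqref{trace} and \eqref{lip},
\[
\|R(U)X-XP_U\|_2^2\le2t\eps^2\qquad(U\in\Ev).
\]
The Araki--Yamagami inequality \cite{AY} states that matrices of equal size satisfy $\|(X_1X_1^*)^{1/2}-(X_2X_2^*)^{1/2}\|_2\le\sqrt2\,\|X_1-X_2\|_2$. It gives
\[
\|R(U)AR(U)^{\mathrm T}-A\|_2^2\le4t\eps^2\le\gamma\qquad(U\in\Ev).
\]
Let $A_0$ be the Haar average of $R(U)AR(U)^{\mathrm T}$. Applying \eqref{gap} to the (complexified) action by conjugation, we get $\|A-A_0\|_2^2\le1/2$. Therefore
\begin{equation}\label{rank}
\tfrac12\le\|A_0\|_2^2=\tr(AA_0)\le\sqrt N\,\|A_0\|.
\end{equation}

For a unit vector $\xi\in\mathcal H$, the Cauchy inequality and transitivity on $\Sph$ give
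\[
(\xi^{\mathrm T}A_0\xi)^2\le\int_{\SU(K)}\xi^{\mathrm T}R(U)A^2R(U)^{\mathrm T}\xi\,dU=\int(\xi^{\mathrm T}\Phi(x))^2\,d\sigma(x).
\]
Let $J:\mathcal H\to L^2(\sigma)$ send $\xi$ to the function $\xi^{\mathrm T}\Phi(x)$. The operator $JJ^*$ has the nonnegative symmetric kernel $(x\cdot y)^{2t}$. By the Schur test, its norm is at most
\[
m_t=\int(x\cdot y)^{2t}d\sigma(x)=\prod_{j=0}^{t-1}\frac{2j+1}{2K+2j}.
\]
So $\|A_0\|^2\le m_t$, and \eqref{rank} yields $N\ge1/(4m_t)$. \qed
\end{proof}

\begin{corollary}\label{co:alg}
Let $K\ge2$, and let $\Ev$ be a finite set of matrices with algebraic entries that generates a dense subgroup of $\SU(K)$. Then $N(\Ev,\eps)\asymp\eps^{-(2K-1)}$.
\end{corollary}
\begin{proof}
Bourgain and Gamburd \cite{BG} proved that for such $\Ev$ the averaging operator over $\Ev\cup\Ev^{-1}$ has a spectral gap on $L^2(\SU(K))$. The integrand in \eqref{gap} is the same for $U$ and $U^{-1}$, so the uniform measure on $\Ev$ has a positive gap. The product in Theorem~\ref{th:gates} equals $\sqrt\pi\,\Gamma(K+t)/(\Gamma(K)\Gamma(t+\frac12))$, which grows as $t^{K-1/2}$. This gives the lower bound. The upper bound follows from Theorem~\ref{th:compact}. \qed
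\end{proof}

Theorem~\ref{th:gates} also applies to local dynamics in large systems. Let $K=2^n$, $n\ge3$, and let $\Ev$ consist of the two-layer brickwork circuits of $\SU(4)$ gates on an open chain of $n$ qubits. Random circuits with gaps independent of $n$ were found by Baer and Haah \cite{BH}. For independent Haar gates in this circuit, Dong and Fan \cite{DF} show that the gap exceeds $1/40$. With their bound,
\[
N(\Ev,\eps)\ge\frac{K^t}{4\,t!},\qquad t=\Bigl\lfloor\frac1{160\eps^2}\Bigr\rfloor .
\]
So even for these circuits no fixed power of $K$ suffices at all accuracies.

\section{Illustrative Example: Group $\SU(2)$}
Let $G_j$ be the image of $\SU(2)$ in the representation of spin $j>0$, so that $K=2j+1$. An orbit has dimension less than three only if its vectors are annihilated by nonzero elements of the Lie algebra. Each such element is conjugate to a multiple of $\ii J_z$, where $J_z$ has eigenvalues $-j,\dots,j$.

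For half-integer $j$ zero is not among these eigenvalues, so all nonzero orbits are three-dimensional. For integer $j$ the vector of weight zero has a two-dimensional orbit, which spans the space by irreducibility. No smaller nonzero orbit exists, since $\SU(2)$ has no two-dimensional subgroup and there are no nonzero fixed vectors. Theorem~\ref{th:compact} gives
\[
N(G_j,\eps)\asymp\begin{cases}\eps^{-2},&j=1,2,3,\dots,\\ \eps^{-3},&j=\frac12,\frac32,\frac52,\dots\end{cases}
\]

For a qubit the exponent is three, although the Bloch sphere is two-dimensional. By Remark~\ref{re:phase}, disregarding global phases of the evolution operators does not lower it. By Corollary~\ref{co:alg}, the order $\eps^{-3}$ is already necessary for the Hadamard and $\pi/8$ gates, normalized as
\[
\frac{\ii}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}\ee^{-\ii\pi/8}&0\\0&\ee^{\ii\pi/8}\end{pmatrix}.
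\]

\section{The Triplet of the Icosahedral Group}
The action of $\mathsf A_5$ on the twelve vertices of the icosahedron contains two triplets, $\mathbf3$ and $\mathbf3'$. In \cite{K11} each was found to give irrational Born probabilities. This was attributed to the imprimitivity of the action, and was repaired by passing to the six-dimensional space $\mathbf3\oplus\mathbf3'$.

Proposition~\ref{pr:exact} shows that the cause is arithmetic. The character of $\mathbf3$ takes the value $(1+\sqrt5)/2$, which lies in no imaginary quadratic field. So \emph{no} permutation action gives an exact rational model of this triplet. The same obstruction occurs for the doublets of the dihedral group of order ten, although they lie in its primitive action on five points.

On the other hand, Proposition~\ref{pr:nat} turns the twelve vertices into a rational model of $\mathbf3$ alone, on $48$ entities, with any prescribed error $\eps>0$. Its permutations still form a representation of $\mathsf A_5$. Hence the error stays at most $\eps$ after any number of steps.

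\section*{Conclusions}
The results are as follows.
\begin{enumerate}
\item Every finite-dimensional unitary dynamics embeds into a permutation dynamics with any prescribed positive error per step, with natural population numbers and rational Born probabilities.
\item For the whole unitary group, the least number of entities is $(\eps^2-\eps^4/4)^{-K}$ up to a factor polynomial in $K$ and $1/\eps$. If this number is subexponential in $K$, for example $K+1$, then the error is at least $\sqrt2-o(1)$ as $K\to\infty$.
\item For a compact group the exact order is $\eps^{-D(G)}$. For a finite universal set of algebraic gates it is $\eps^{-(2K-1)}$.
\item In dimension at least two, a finite group has an exact rational model precisely when its representation is realizable over an imaginary quadratic field.
\end{enumerate}
Two questions remain open. We have not determined the polynomial factor in Theorem~\ref{th:main}. For local circuits at a small fixed error, we do not know where the least size lies between the power of $K$ given by Theorem~\ref{th:gates} and the exponential given by Theorem~\ref{th:main}.

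\end{document}
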